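\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Liouville theorems for three-dimensional steady fluid motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steady solutions of the three-dimensional Euler (or Magnetohydrostatic) equations are studied in a flat periodic channel and in a straight pipe with star-shaped section. A flow without stagnation points is shown to be parallel if it is untwisted and its Bernoulli function is constant on the walls and obeys the maximum principle. No symmetry and no smallness are assumed. For channel flows with arbitrary shear, the streamlines are shown to be straight whenever the invariant tori satisfy a universal bound on their distortion. As an application, every steady flow which is $C^1$ close to a non-degenerate shear flow is itself a shear flow. In the pipe, an arbitrarily small twist destroys the rigidity.
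\end{abstract}
\maketitle

\section{Introduction}

This paper is about the rigidity of steady ideal flows in three dimensions,
\begin{equation}\label{euler}
u\cdot\nabla u+\nabla p=0,\quad \nabla\cdot u=0\quad\text{in }\Omega,\qquad u\cdot\hat n=0\quad\text{on }\pa\Omega.
\end{equation}
In terms of the vorticity $\omega=\curl u$ and the Bernoulli function $H=p+\frac12|u|^2$, the momentum equation reads $u\times\omega=\nabla H$. Thus $u$ is also a Magnetohydrostatic (MHS) equilibrium with plasma pressure $-H$. We consider two questions.
\begin{itemize}
\item \textit{Global rigidity:} If the walls are straight, must a steady flow with simple topology have straight streamlines?
\item \textit{Local rigidity:} Can three-dimensional steady states branch off from a shear flow?
\end{itemize}

In the plane, Hamel and Nadirashvili \cite{HN17} proved that a channel flow with speed bounded away from zero is a shear; see \cite{DN24} for a topological version. Constantin, Drivas and Ginsberg \cite{CDG21} gave theorems of this kind for the Boussinesq equations and for axisymmetric pipe flow. Their proofs rely on a scalar elliptic equation for a stream function. They singled out rigidity for the full three-dimensional problem as the step needed to approach Grad's conjecture \cite{G67}, and judged it to be beyond the available methods.

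Since then the flexible side of the problem has advanced a great deal. Grad's conjecture, as formulated in \cite{CDG21}, has been disproved by G\'omez-Serrano, Liehr and Taylor \cite{GLT26} and by Landreman \cite{L26}, and there are counterexamples of every knot type \cite{EPP26}. Earlier flows without continuous symmetry are due to Lortz \cite{L70} and to Drivas, Elgindi and Ginsberg \cite{DEG25}. On the rigid side, the theorems we know of impose an extra pointwise constraint, such as localizability \cite{PS26} or quasisymmetry \cite{Li26}, or take $H$ constant \cite{A05}, or are perturbative \cite{SVWW25}.

Here we prove Liouville theorems with non-constant $H$ which need no pointwise constraint, no symmetry and no smallness. Instead of a stream function we use the circulation of $u$ on its invariant tori or closed streamlines. Averaging over these sets expresses the mean pressure through the circulation and the kinetic energy of the deviation from a parallel flow. Inserting this expression in a virial identity produces a sum of terms of one sign. The use of dilations goes back to Pohozaev \cite{P65}, and its combination with a variational inequality is in the spirit of the uniqueness theorem of Knops and Stuart \cite{KS84} in elasticity. The averaged relations are those of Kruskal and Kulsrud \cite{KK58}.

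Throughout, domains include their boundary and all functions are smooth up to the boundary. Components of $\pa\Omega$ are called walls. A flow is \textit{parallel} if $u=ae$ for a constant unit vector $e$ and a function $a$ with $e\cdot\nabla a=0$. We say that $H$ \textit{obeys the maximum principle} if
\begin{equation}\label{MP}
\max_{\overline O}H=\max_{\pa O}H\quad\text{for every non-empty open $O$ with }\overline O\cap\pa\Omega=\emptyset .
\end{equation}
This holds if $\nabla H\ne0$, and if $H$ is constant. For a plasma it says that the pressure has no interior wells. It also holds for uniform limits of unforced steady Navier--Stokes flows, whose Bernoulli functions are subsolutions of an advection-diffusion equation. We now state the results in each geometry.

\vspace{2mm}
\begin{center}
\textbf{Untwisted flows in a channel}
\end{center}

Let $\T^2=\R^2/\Lambda$ be any flat torus and let
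\begin{equation}\label{channel}
\Omega=\{(x,z)\ |\ x\in\T^2,\ 0\le z\le1\}.
\end{equation}
The absence of stagnation points does not by itself force rigidity. On a rectangular torus take $u=(-\pa_z\psi,\lambda\psi,\pa_1\psi)$ with $\psi=\cos\lambda z+\ve\sin\pi z\cos kx_1$ and $\lambda^2=\pi^2+k^2$. For small $\ve\neq0$ this is a non-vanishing steady flow with constant $H$ and curved streamlines. Some topological hypothesis is therefore needed.

We call $u$ \textit{laminar} if there is a function $s$, equal to $0$ on the lower wall and to $1$ on the upper wall, such that
\begin{equation}\label{laminar}
\nabla s\neq0,\qquad u\cdot\nabla s=\omega\cdot\nabla s=0 .
\end{equation}
The level sets $\Sigma_t=\{s=t\}$ are tori, which may be folded in any way. If $H$ is constant on each wall and $u$ is nowhere parallel to $\omega$, then $u$ is laminar with $s$ an affine function of $H$. This is the setting of Arnol'd's structure theorem \cite{AK98}.

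We write $\av{\cdot}_t$ for the average over $\Sigma_t$ with respect to the invariant measure $\rmd A/|\nabla s|$. The circulation of $u$ along a loop in $\Sigma_t$ with horizontal displacement $\lambda\in\Lambda$ has the form $c(t)\cdot\lambda$. We call the horizontal vector $c(t)$ the \textit{circulation vector}.

\begin{theorem}[Rigidity of untwisted channel flows]\label{thmchannel}
Let $u$ solve \eqref{euler} in the channel \eqref{channel} and have no stagnation points. Suppose that $H$ is constant on each wall and obeys the maximum principle. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] The streamlines are closed and are the fibres of a smooth circle bundle.
\item[(b)] The flow is laminar and the direction of the mean velocity $\av{u}_t$ does not depend on $t$.
\item[(c)] The flow is laminar and the mean helicity $\av{u\cdot\omega}_t$ vanishes for every $t$.
\end{itemize}
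Then $u$ is parallel.
\end{theorem}

Condition (b) is the absence of magnetic shear, and the direction may be rational or irrational. In particular, a shearless flow with $\nabla H\neq0$ and $H$ constant on the walls is parallel. Flows of exactly this type, with no continuous symmetry, were recently constructed in channels with a non-flat wall \cite{W26}. The theorem shows that they have no counterpart between flat walls, at any amplitude. The next result shows that between nearly flat walls all of them are nearly parallel. A bar denotes the average over $\T^2$.

\begin{theorem}[Stability of the Liouville theorem]\label{thmstab}
Let $\Omega=\{b_0(x)\le z\le1+b_1(x)\}$, where $\overline{b_0}=\overline{b_1}=0$ and $|b_0|,|b_1|\le\ve<\frac12$. Let $u$ solve \eqref{euler} with $\nabla H\neq0$, and let $H$ be constant on each wall and larger on the upper one. If {\rm(b)} or {\rm(c)} holds, then there is a horizontal unit vector $e$ such that $a(t)=c(t)\cdot e$ satisfies
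\begin{equation}\label{stab}
\frac1{|\Omega|}\int_\Omega|u-a(s)e|^2\le\Big(2\ve+\overline{|e\cdot\nabla b_1|^2}\Big)\,a(1)^2 .
\end{equation}
\end{theorem}

\vspace{2mm}
\begin{center}
\textbf{Sheared and stratified flows in a channel}
\end{center}

Grad's objection to three-dimensional equilibria concerns flows whose mean direction turns from one torus to the next; see the discussion in \cite{DEG25}. For these we have a second identity, which applies equally to the Boussinesq system
\begin{equation}\label{bous}
u\cdot\nabla u+\nabla p=\Theta(s)e_3,\quad\nabla\cdot u=0\quad\text{in }\Omega,\qquad u\cdot\hat n=0\quad\text{on }\pa\Omega.
\end{equation}
The Euler equations are the case $\Theta=0$. Any laminar flow can be \textit{labelled by volume}, meaning that $|\{s<t\}|=t|\Omega|$. For horizontal tori this label is $s=z$.

\begin{theorem}[Rigidity of sheared channel flows]\label{thmgap}
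Let $u$ be a laminar solution of \eqref{bous} in the channel \eqref{channel}, labelled by volume, with $\Theta'\le0$. If
\begin{equation}\label{gap}
|\nabla s-e_3|<2\quad\text{in }\Omega,
\end{equation}
then $u=c(s)$ and all streamlines are horizontal straight lines. If moreover $c\ne0$ and the direction of $c$ is not constant on any interval, then $s=z$, so that $u=c(z)$ is a shear flow.
\end{theorem}

The constant in \eqref{gap} does not depend on the lattice, the velocity, the vorticity or the Bernoulli function, and stagnation points are allowed. The condition holds, for instance, if $\pa_zs>0$ and $|\nabla s|\le\sqrt3$. It also allows the tori to overturn. The sign condition on $\Theta'$ plays the same role as in the planar Boussinesq theorem of \cite{CDG21}.

Near a shear flow, laminarity need not be assumed. For planar vectors write $V\wedge W=V_1W_2-V_2W_1$.

\begin{theorem}[Steady states near a shear flow]\label{thmlocal}
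Let $V:[0,1]\to\R^2$ satisfy $V\cdot V'\ne0$ and $V\wedge V'\neq0$ everywhere. There is $\delta>0$ such that every solution of \eqref{euler} in the channel \eqref{channel} with $\|u-(V(z),0)\|_{C^1}<\delta$ is a shear flow $u=(\widetilde V(z),0)$.
\end{theorem}

This describes the set of steady states completely in a $C^1$ neighborhood, with no arithmetic condition. Flows close to shears in stronger norms were studied by KAM methods in \cite{KKP19}, without such a description.

The hypothesis $V\cdot V'\neq0$ cannot be dropped. Adding a constant spanwise velocity to the cat's eyes of Lin and Zeng \cite{LZ11} gives non-shear flows arbitrarily $C^1$ close to $V=(z-\frac12,1)$. By Theorem \ref{thmlocal} there are none close to $V=(z-\frac12,1+z)$.

\vspace{2mm}
\begin{center}
\textbf{Flows in a straight pipe}
\end{center}

Let $D\subset\R^2$ be a smooth compact domain, star-shaped with respect to the origin, and let
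\begin{equation}\label{pipe}
\Omega=\{(x,z)\ |\ x\in D,\ z\in\R/\ell\mathbb Z\}.
\end{equation}
Here a flow is called laminar if there are a smooth closed curve $\Gamma$ in the interior (the axis) and a function $s$, equal to $0$ on $\Gamma$ and to $1$ on the wall, such that \eqref{laminar} holds off $\Gamma$. The axis is not assumed to be straight.

\begin{theorem}[Rigidity of untwisted pipe flows]\label{thmpipe}
Let $u$ solve \eqref{euler} in the pipe \eqref{pipe} and have no stagnation points. Suppose that $H$ is constant on the wall and obeys the maximum principle. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] The streamlines are closed and are the fibres of a smooth circle bundle, and those on the wall are homologous in the wall to a straight generator.
\item[(b)] The flow is laminar, and its circulation vanishes along every loop in a torus $\Sigma_t$ which is contractible in $\Omega$.
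\end{itemize}
Then $u=a(x)e_3$.
\end{theorem}

In plasma terms, (a) is the absence of rotational transform and (b) is the absence of net current. Thus a currentless plasma, with nested surfaces and pressure decreasing outward, cannot take a three-dimensional shape inside a straight star-shaped conducting wall.

The closest earlier result is due to Aly \cite{A05}. He proved that a force-free field in a cylinder with star-shaped section which is topologically equivalent to the uniform field is uniform. His motivation was the work of Ng and Bhattacharjee \cite{NB98} on Parker's problem \cite{P72}. For constant $H$, case (a) is the periodic counterpart of Aly's theorem. The pipe theorem of \cite{CDG21} allows swirl but assumes axisymmetry, and uses a different sign condition.

In Theorem \ref{thmpipe}, zero twist cannot be relaxed to small twist.

\begin{prop}[Flexibility of weakly twisted pipe flows]\label{propflex}
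Let $D$ be the unit disc. Arbitrarily close to $e_3$ in $C^\infty$ there are laminar solutions of \eqref{euler} in \eqref{pipe} which depend on $z$, and for which $H$ is constant on the wall and strictly increasing along the radii.
\end{prop}

These are Kelvin waves \cite{K80} of high azimuthal order, which are known to give exact solutions \cite{D91}.

Our results leave some cases open. We do not know whether \eqref{MP} can be removed from Theorems \ref{thmchannel} and \ref{thmpipe}, or \eqref{gap} from Theorem \ref{thmgap}. A sheared channel flow with $\nabla H\ne0$ and strongly distorted tori is not excluded. The proofs use the straightness of the walls, and we make no claim about curved solid tori in $\R^3$.

\section{Rigidity: Untwisted Flows}\label{secuntwisted}

We treat the channel and the pipe together, with $\Gamma=\emptyset$ unless $u$ is a laminar pipe flow. Let $\alpha$ be the one-form dual to $u$. The momentum equation in \eqref{euler} is
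\begin{equation}\label{cartan}
\rmd\alpha(X,u)=\rmd H(X)\quad\text{for every vector }X .
\end{equation}

For a laminar flow we fix two closed one-forms $\theta^1,\theta^2$ on $\Omega\setminus\Gamma$. In the channel, $\theta^1=e\cdot\rmd x$ and $\theta^2=e^\perp\cdot\rmd x$, where $e$ is any horizontal unit vector. In the pipe, $e=e_3$ and $\theta^1=\rmd z$, while $\theta^2$ is the arc-length form of $\pa D$, pulled back by the projection onto the wall along the gradient lines of $s$. In both geometries
\begin{equation}\label{thetawall}
\theta^1(e)=1,\qquad\theta^2(e)=0\qquad\text{on the walls.}
\end{equation}
Set $\nu_i(t)=\av{\theta^i(u)}_t$. The following relations are classical \cite{KK58}. For completeness they are proved in Appendix \ref{app}.

\begin{lemma}\label{lemtori}
Let $u$ be a laminar divergence-free field in a pipe, or in a channel whose walls are graphs. There is a smooth function $c=(c_1,c_2)$ of $t$ such that on each torus $\Sigma_t$
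\begin{equation}\label{clebsch}
\alpha=c_1(t)\theta^1+c_2(t)\theta^2+\rmd\phi_t
\end{equation}
for a single-valued function $\phi_t$. Moreover,
\begin{equation}\label{energy}
\av{|u|^2}_t=c\cdot\nu,
\end{equation}
and $\av{u\cdot\omega}_t$ is a non-zero multiple of $c\wedge c'$. If $u$ solves \eqref{euler}, then $H$ is a function of $s$ and
\begin{equation}\label{balance}
H'=\nu\cdot c'.
\end{equation}
\end{lemma}

In the channel, $c$ and $\nu$ are the circulation vector and the mean velocity, written in the basis $e,e^\perp$.

We say that a steady flow is \textit{untwisted along $e$} in either of the following cases.
\begin{itemize}
\item[(I)] Its streamlines are the fibres of a smooth circle bundle, and on each wall they are homologous, as oriented curves, to a closed straight line with direction $e$.
\item[(II)] It is laminar, and either $\nu_2\equiv0$ or $c_2\equiv0$.
\end{itemize}
We denote by $\av f$ the time average of $f$ over the streamline through a given point in case (I), and the average over the torus through that point in case (II). For bounded $f$, continuous off $\Gamma$,
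\begin{equation}\label{fubini}
\int_\Omega f=\int_\Omega\av f .
\end{equation}
In case (II) this is the coarea formula. In case (I) the period $T$ is a smooth first integral, so $Tu$ is divergence-free. It generates a volume-preserving circle action, and $\av f$ is the average of $f$ under this action.

\begin{lemma}\label{lema}
Let $u$ solve \eqref{euler} without stagnation points, with $H$ constant on each wall, and let $u$ be untwisted along $e$. Set $q=\av{u\cdot e}$. There is a smooth function $a=\av a$ on $\Omega\setminus\Gamma$, constant on each wall, such that
\begin{equation}\label{aq}
\av{|u|^2}=aq,\qquad\rmd H=q\,\rmd a,\qquad q\ne0,\qquad a/q\ge1 .
\end{equation}
If $W$ is a wall of \eqref{channel} or \eqref{pipe} and $g$ is a function on $W$ with $e\cdot\nabla g=0$, then
\begin{equation}\label{wallmean}
\int_W(u\cdot e-a)\,g\,\rmd A=0 .
\end{equation}
\end{lemma}

\begin{proof}
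In case (II) take $a=c_1(s)$ and note that $q=\nu_1(s)$. The products $c_2\nu_2$ and $c_2'\nu_2$ vanish, so the first two identities in \eqref{aq} are \eqref{energy} and \eqref{balance}. On a straight wall, \eqref{clebsch} and \eqref{thetawall} give $u\cdot e-a=e\cdot\nabla\phi_t$. Integration by parts yields \eqref{wallmean}.

In case (I) all streamlines $\gamma$ are homotopic, so $L=\oint_\gamma u\cdot e\,\rmd t$ is a constant. It is the length of the straight line in (I), and $q=L/T$. Define
\[
a=\frac1L\oint_\gamma\alpha=\frac1L\oint_\gamma|u|^2\,\rmd t,
\]
so that $aq=\av{|u|^2}$. Let $\gamma_\tau$ be a smooth family of streamlines with variation field $X$. Since $H$ is constant on each of them, \eqref{cartan} gives
\[
\frac{\rmd}{\rmd\tau}\oint_{\gamma_\tau}\alpha=\oint_{\gamma_\tau}\rmd\alpha(X,u)\,\rmd t=T\,\frac{\rmd}{\rmd\tau}H(\gamma_\tau).
\]
This is $\rmd H=q\,\rmd a$. On a wall, $H$ is constant and $u\neq0$, so by \eqref{cartan} the restriction of $\alpha$ to the wall is closed. Its integral is therefore the same over all streamlines in the wall and all straight lines in the wall with direction $e$. Hence $a$ is constant on the wall and equals the mean of $u\cdot e$ over each of these lines. This proves \eqref{wallmean}.

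In both cases $aq=\av{|u|^2}>0$, so $q\neq0$. Finally $aq\ge\av{(u\cdot e)^2}\ge q^2$.
\end{proof}

Let
\[
G=H-\tfrac12a^2 .
\]
This is the pressure of a parallel flow with the same Bernoulli function and the same circulation. The key observation is that $G$ and $H$ vary in opposite directions. Indeed, by \eqref{aq},
\begin{equation}\label{dG}
\rmd G=-\Big(\frac aq-1\Big)\rmd H,\qquad\frac aq-1\ge0 .
\end{equation}

\begin{lemma}\label{lemG}
In the setting of Lemma \ref{lema}, suppose that $H$ obeys the maximum principle. Let $G_*$ be the least of the values of $G$ on the walls. Then $G\ge G_*$ in $\Omega\setminus\Gamma$. In particular, $a$ is bounded.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma=\emptyset$ and $\min G<G_*$. By Sard's theorem there is a regular value $g$ of $G$ strictly between these numbers. The set $O=\{G<g\}$ is non-empty and its closure does not meet the walls. On $\pa O$ the vector $\nabla G$ is non-zero and points out of $O$. By \eqref{dG}, the vector $\nabla H$ is non-zero there and points into $O$. So the maximum of $H$ over $\overline O$ is not attained on $\pa O$, contrary to \eqref{MP}.

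If $\Gamma\neq\emptyset$, apply \eqref{MP} to the sets $\{s<t\}$. It shows that $H$ is a non-decreasing function of $s$. By \eqref{dG}, $G$ is non-increasing in $s$, so $G\ge G_*$.

In both cases $a^2\le2(H-G_*)$.
\end{proof}

We can now prove the general statement from which Theorems \ref{thmchannel} and \ref{thmpipe} follow.

\begin{theorem}[Liouville Theorem]\label{liouville}
Let $u$ solve \eqref{euler} in \eqref{channel} or \eqref{pipe}, have no stagnation points and be untwisted along $e$. If $H$ is constant on each wall and obeys the maximum principle, then $u=ae$ is parallel.
\end{theorem}

\begin{proof}
Let $W$ be a wall on which $G=G_*$. Define
\[
\xi=(z-z_0)e_3\quad\text{in the channel},\qquad\xi=\tfrac12(x_1,x_2,0)\quad\text{in the pipe},
\]
where $z_0$ is the height of the wall opposite to $W$. Then $\nabla\cdot\xi=1$ and $(u\cdot\nabla\xi)\cdot u\ge0$. The function $\xi\cdot\hat n$ vanishes on $\pa\Omega\setminus W$, and on $W$ it is non-negative and constant along $e$. Multiplying \eqref{euler} by $\xi$ and integrating by parts gives
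\begin{equation}\label{virial}
\int_\Omega(u\cdot\nabla\xi)\cdot u+\int_\Omega p=\int_Wp\,\xi\cdot\hat n\,\rmd A .
\end{equation}

Put $U=u-ae$. The pressure $p=H-\frac12|u|^2$ can be written in two ways,
\begin{equation}\label{twoways}
p=G+\tfrac12|U|^2-u\cdot U=G-\tfrac12|U|^2-a\,(u\cdot e-a).
\end{equation}
By \eqref{aq} we have $\av{u\cdot U}=\av{|u|^2}-aq=0$. The first expression and \eqref{fubini} then give
\begin{equation}\label{bulk}
\int_\Omega p=\int_\Omega G+\frac12\int_\Omega|U|^2 .
\end{equation}
On $W$ we use the second expression. Since $a$ is constant there and $\int_W\xi\cdot\hat n\,\rmd A=|\Omega|$, identity \eqref{wallmean} with $g=\xi\cdot\hat n$ gives
\begin{equation}\label{wall}
\int_Wp\,\xi\cdot\hat n\,\rmd A=G_*|\Omega|-\frac12\int_W|U|^2\,\xi\cdot\hat n\,\rmd A .
\end{equation}
Substituting \eqref{bulk} and \eqref{wall} in \eqref{virial}, we obtain
\[
\int_\Omega(G-G_*)+\frac12\int_\Omega|U|^2+\int_\Omega(u\cdot\nabla\xi)\cdot u+\frac12\int_W|U|^2\,\xi\cdot\hat n\,\rmd A=0 .
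\]
The first term is non-negative by Lemma \ref{lemG}, and so are the other three. Hence $U=0$. By continuity $u$ is a multiple of $e$ on $\Gamma$ as well, and $\nabla\cdot u=0$ gives $e\cdot\nabla a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmchannel}}
It suffices to check that $u$ is untwisted.

In case (a), a closed streamline on a wall cannot bound a disc in the wall, because the disc would contain a stagnation point. It is therefore homologous to a closed straight line, with displacement $Le\in\Lambda\setminus\{0\}$. By continuity all streamlines have this displacement, so (I) holds.

In the other two cases $c\cdot\nu>0$ by \eqref{energy}, so neither vector vanishes. In case (b) take $e$ along $\nu$, so that $\nu_2\equiv0$. In case (c), Lemma \ref{lemtori} gives $c\wedge c'=0$, so $c$ has a fixed direction. Taking $e$ in this direction gives $c_2\equiv0$. \qed

\subsection{Proof of Theorem \ref{thmpipe}}
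Hypothesis (a) is (I) with $e=\pm e_3$. Under hypothesis (b), integrate \eqref{clebsch} over a loop in $\Sigma_t$ which projects to a cross-section of the wall. This loop is contractible in $\Omega$, the integral of $\theta^1$ over it is zero, and the integral of $\theta^2$ is not. Hence $c_2\equiv0$ and (II) holds. Theorem \ref{liouville} applies in both cases. \qed

\begin{remark}
For laminar pipe flows, \eqref{MP} can be weakened so as to allow moderate jets. Label the tori by volume. By \eqref{aq},
\[
\av p_t-G_*=G-G_*+\tfrac12a(a-q)=\big(t(G-G_*)\big)'+\tfrac12\Big(1-\frac qa\Big)(ta^2)' .
\]
Suppose that $ta(t)^2$ is non-decreasing. Integrate over $[\delta,1]$, use that $G\le H$ is bounded above, and let $\delta\to0$. This gives $\int_\Omega p\ge G_*|\Omega|$. Then \eqref{virial} and \eqref{wall} force $u_1=u_2=0$.
\end{remark}

\subsection{Proof of Theorem \ref{thmstab}}
Since $u\times\omega=\nabla H\neq0$, the flow is laminar and has no stagnation points. Choose $e$ as in the proof of Theorem \ref{thmchannel}. In case (II) the derivations of \eqref{aq}, \eqref{dG} and \eqref{bulk} do not use the flatness of the walls. As $H$ increases with $s$, we get $G\ge G_1:=H_1-\frac12a(1)^2$. Here and below, subscripts $0$ and $1$ on $H$ and $p$ denote traces on the lower and upper wall, viewed as functions on $\T^2$.

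Integrating the vertical component of \eqref{euler} over $\Omega$ shows that $\overline{p_0}=\overline{p_1}=:M$. Let $Q_j$ be the average over $\T^2$ of the trace of $|u|^2$ on wall $j$. Then $Q_j=2(H_j-M)$, so $Q_0\le Q_1$.

Now multiply \eqref{euler} by $ze_3$ and integrate. Since $|\Omega|=|\T^2|$ and the $b_j$ have mean zero,
\[
\frac1{|\Omega|}\int_\Omega\big((u\cdot e_3)^2+p\big)=M+\overline{p_1b_1}-\overline{p_0b_0}\le M+\frac\ve2(Q_0+Q_1)\le M+\ve Q_1 .
\]
Together with \eqref{bulk} this gives
\[
\frac1{|\Omega|}\int_\Omega|u-ae|^2\le2(M-G_1)+2\ve Q_1=a(1)^2-(1-2\ve)Q_1 .
\]
Finally, evaluate \eqref{clebsch} on the vector $e+(e\cdot\nabla b_1)e_3$, which is tangent to the upper wall, and average over $\T^2$. The result is $a(1)=\overline{u\cdot(e+(e\cdot\nabla b_1)e_3)}$. With $\sigma^2=\overline{|e\cdot\nabla b_1|^2}$, the Cauchy--Schwarz inequality gives $Q_1\ge a(1)^2/(1+\sigma^2)\ge(1-\sigma^2)a(1)^2$. This proves \eqref{stab}. \qed

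\section{Rigidity: Sheared Flows}\label{secsheared}

For a general laminar flow, \eqref{balance} shows that the derivative of $H-\frac12|c|^2$ is $(\nu-c)\cdot c'$. We know no sign for this quantity. We therefore choose a multiplier which preserves the volume under every torus. Functions of $s$ then drop out of the virial identity.

\begin{prop}\label{propid}
Let $u$ be a laminar solution of \eqref{bous} in the channel \eqref{channel}, labelled by volume. Put $U=u-c(s)$ and $w=u\cdot e_3=U\cdot e_3$. Then
\begin{equation}\label{identity}
\int_\Omega|U|^2+\int_\Omega\Big(\frac12|U|^2e_3-wU\Big)\cdot(\nabla s-e_3)+2\int_\Omega\Theta(s)(z-s)=0 .
\end{equation}
\end{prop}

\begin{proof}
We begin with three identities which do not involve the momentum equation. First, for every function $g$,
\begin{equation}\label{id1}
\int_\Omega g(s)(1-\pa_zs)=0 .
\end{equation}
Indeed $\int_\Omega g(s)=|\Omega|\int_0^1g$ by the choice of label, and $\int_\Omega g(s)\pa_zs$ has the same value by integration in $z$.

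Second, \eqref{energy} says that $\av{u\cdot U}_t=0$. Therefore
\begin{equation}\label{id2}
\int_\Omega c\cdot U=-\int_\Omega|U|^2 .
\end{equation}

Third, let $n=\nabla s/|\nabla s|$. The vector field
\[
X=(\pa_zs)\,c-(c\cdot\nabla s)\,e_3=|\nabla s|\;n\times(c\times e_3)
\]
is tangent to the tori. On $\Sigma_t$ the vector $k=c\times e_3$ is constant, and by \eqref{clebsch} the tangential part of $U$ is the surface gradient of $\phi_t$. Extend $\phi_t$ off $\Sigma_t$ in any way. By Stokes' theorem on the closed surface $\Sigma_t$,
\[
\int_{\Sigma_t}U\cdot X\,\frac{\rmd A}{|\nabla s|}=\int_{\Sigma_t}\nabla\phi_t\cdot(n\times k)\,\rmd A=-\int_{\Sigma_t}n\cdot\curl(\phi_tk)\,\rmd A=0 .
\]
Integrate in $t$. Since $u\cdot\nabla s=0$ gives $c\cdot\nabla s=-U\cdot\nabla s$, we find
\begin{equation}\label{id3}
\int_\Omega(c\cdot U)\,\pa_zs=-\int_\Omega w\,U\cdot\nabla s .
\end{equation}

Now let $B=p+\frac12|u|^2-z\Theta(s)$. Equation \eqref{bous} reads $u\times\omega=\nabla B+z\Theta'(s)\nabla s$. The left side is normal to the tori, so $B$ is a function of $s$. Thus, for some function $g$,
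\begin{equation}\label{pform}
p=g(s)+(z-s)\Theta(s)-c\cdot U-\tfrac12|U|^2 .
\end{equation}
Multiply \eqref{bous} by $(z-s)e_3$, which vanishes on both walls. Since $u\cdot\nabla(z-s)=w$, integration by parts gives
\begin{equation}\label{test}
\int_\Omega w^2+\int_\Omega p\,(1-\pa_zs)+\int_\Omega\Theta(s)(z-s)=0 .
\end{equation}

We insert \eqref{pform} in the middle integral and treat its terms in turn. The term $g(s)$ contributes nothing, by \eqref{id1}. If $F'=\Theta$, then
\[
\int_\Omega(z-s)\Theta(s)\pa_zs=\int_\Omega(z-s)\pa_zF(s)=-\int_\Omega F(s)(1-\pa_zs)=0,
\]
so the second term contributes $\int_\Omega\Theta(s)(z-s)$. By \eqref{id2} and \eqref{id3}, the third contributes $\int_\Omega(|U|^2-wU\cdot\nabla s)$. The last contributes $\frac12\int_\Omega|U|^2(\pa_zs-1)$. Since $w^2-wU\cdot\nabla s=-wU\cdot(\nabla s-e_3)$, equation \eqref{test} becomes \eqref{identity}.
\end{proof}

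\subsection{Proof of Theorem \ref{thmgap}}
Among subsets of $\Omega$ of volume $t|\Omega|$, the integral of $z$ is least on $\{z<t\}$. Its value there is $\frac12t^2|\Omega|=\int_{\{s<t\}}s$. Hence
\[
Y(t):=\int_{\{s<t\}}(z-s)\ge0,\qquad Y(1)=0 .
\]
Writing $\Theta(s)=\Theta(1)-\int_s^1\Theta'$, we get
\[
\int_\Omega\Theta(s)(z-s)=-\int_0^1\Theta'(t)Y(t)\,\rmd t\ge0 .
\]
Next, expanding the square and using $w=U\cdot e_3$ shows that $\big|\frac12|U|^2e_3-wU\big|=\frac12|U|^2$. Proposition \ref{propid} therefore gives
\[
\int_\Omega\Big(1-\frac12|\nabla s-e_3|\Big)|U|^2\le0 .
\]
By \eqref{gap}, $U=0$. So $u=c(s)$ is horizontal and constant along each streamline.

Suppose that $c\neq0$ and that its direction is not constant on any interval. Only countably many directions are rational with respect to $\Lambda$, so the direction of $c(t)$ is irrational for a dense set of $t$. For such $t$, the closure of a streamline in $\Sigma_t$ is a horizontal torus. This torus is all of $\Sigma_t$, since $\Sigma_t$ is a connected surface, and its height is $t$ by the choice of label. By continuity $s=z$. \qed

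\subsection{Proof of Theorem \ref{thmlocal}}
Below, $O(\delta)$ denotes a quantity bounded by $C\delta$, with $C$ depending only on $V$ and $\Lambda$. The hypotheses imply $V\neq0$. For small $\delta$ the flow $u$ has no stagnation points, and
\begin{equation}\label{gradH}
\nabla H=u\times\omega=(V\cdot V')e_3+O(\delta)
\end{equation}
has a non-vanishing vertical component.

We first show that $H$ is constant on each wall. Suppose it is not constant on the wall $W$. By Sard's theorem, $H|_W$ has a non-empty regular level set. A component $\gamma$ of this set is a closed streamline, of period $T$ say. Fix $y\in\gamma$, and let $\Delta\subset\Omega$ be a small half-disc centered at $y$ in the plane orthogonal to $u(y)$. The restriction of $\rmd H$ to $W$ is non-zero at $y$ and annihilates $u$. So $(H,z)$ are coordinates on $\Delta$ near $y$.

The return map of $u$ to $\Delta$ near $y$ preserves $H$, preserves $W$, and preserves the flux of $u$, which is a measure with smooth positive density. On each segment $\{H=\text{const.}\}$ it therefore fixes the endpoint in $W$ and preserves a measure with positive density. Hence the return map is the identity. It follows that every solution of the linearized equation $\dot\zeta=\zeta\cdot\nabla u$ along $\gamma$, starting at $y$, satisfies
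\begin{equation}\label{periodic}
\zeta(T)-\zeta(0)\in\R\,u(y).
\end{equation}

We now see that the shear forbids this. Use the orthonormal frame $\tau=u/|u|$, $n=\nabla H/|\nabla H|$, $b=n\times\tau$, and write $\zeta_\tau,\zeta_n,\zeta_b$ for the components of $\zeta$. Since $H$ is a first integral, $|\nabla H|\zeta_n$ is constant in time. Applying this to the solution which equals $b$ at a given instant yields $\dot n\cdot b+(b\cdot\nabla u)\cdot n=0$, that is, $\dot b\cdot n=(b\cdot\nabla u)\cdot n$. In the equation $\dot\zeta_b=\dot b\cdot\zeta+(\zeta\cdot\nabla u)\cdot b$, the coefficient of $\zeta_\tau$ vanishes because $\zeta=u$ is a solution. Therefore
\[
\dot\zeta_b=\big((b\cdot\nabla u)\cdot b\big)\zeta_b+S\zeta_n,\qquad
S=(b\cdot\nabla u)\cdot n+(n\cdot\nabla u)\cdot b=\frac{V\wedge V'}{|V|}+O(\delta).
\]
For small $\delta$ the function $S$ does not vanish. Take $\zeta(0)=n$. Then $\zeta_n>0$ at all times and $\zeta_b(0)=0$, so $\zeta_b(T)\neq0$ by variation of constants. This contradicts \eqref{periodic}.

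Thus $H$ is constant on the walls, and $u$ is laminar. By \eqref{gradH}, each level set of $H$ is a graph $z=f(x)$ with $\nabla f=O(\delta)$. Hence $f$, and with it $\pa_zH$, varies by $O(\delta)$ over the level set. On this level set the volume label satisfies
\[
\nabla s=\overline{\big(\pa_zH(x,f(x))\big)^{-1}}\;\nabla H=e_3+O(\delta).
\]
So Theorem \ref{thmgap} applies with $\Theta=0$, and $u=c(s)$. Finally $(c\wedge c')\pa_zs=V\wedge V'+O(\delta)$ does not vanish. The last assertion of Theorem \ref{thmgap} gives $s=z$. \qed

\section{Flexibility: Twisting a Pipe Flow}

\begin{proof}[Proof of Proposition \ref{propflex}]
Use cylindrical coordinates $(r,\vartheta,z)$. Let $k=2\pi/\ell$ and let $m\ge2$ be an integer. For $j>0$ put $\kappa=\sqrt{j^2+k^2}$ and
\[
f=J_m(jr)\cos(m\vartheta-kz),\qquad v=\curl\curl(fe_3)+\kappa\curl(fe_3),
\]
where $J_m$ is the Bessel function. Since $\Delta f=-\kappa^2f$, we have $\curl v=\kappa v$. The components of $v$ are
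\[
v_r=\Big(kjJ_m'(jr)-\frac{m\kappa}rJ_m(jr)\Big)\sin(m\vartheta-kz),\qquad
v_\vartheta=\frac{mk}rf-\kappa\pa_rf,\qquad v_z=j^2f .
\]
The derivative $J_m'$ has opposite signs at consecutive positive zeros of $J_m$. So we can fix $j$ with
\begin{equation}\label{disp}
kjJ_m'(j)=m\kappa J_m(j),
\end{equation}
and then $v$ is tangent to the wall.

The screw motions generated by $K=kre_\vartheta+me_3$ preserve $f$ and $e_3$, and hence $v$. By Cartan's formula, $\nabla(K\cdot v)=K\times\curl v=\kappa K\times v$. Set
\[
u=u_0+\ve v,\qquad u_0=e_3+\beta re_\vartheta,\qquad\beta=\frac{k\kappa}{m\kappa+2k}.
\]
This choice of $\beta$ gives $\kappa u_0-2\beta e_3=(\kappa\beta/k)K$. Since $\curl u=2\beta e_3+\ve\kappa v$, we obtain
\[
u\times\curl u=2\beta\,u_0\times e_3+\ve(\kappa u_0-2\beta e_3)\times v=\nabla H,\qquad H=\beta^2r^2+\frac{\ve\beta}kK\cdot v .
\]
Thus $u$ solves \eqref{euler}.

The function $K\cdot v=m\kappa^2f-k\kappa r\pa_rf$ vanishes on the axis, and on the wall by \eqref{disp}. Its gradient is $O(r)$ because $m\ge2$. So for small $\ve$ we have $\pa_rH>0$ for $r>0$, and $u$ is laminar with $s=H/\beta^2$. It depends on $z$ when $\ve\neq0$. Since $0<\beta<k/m$, taking $m$ large and then $\ve$ small makes $u$ as close to $e_3$ as we wish in any $C^N$ norm.
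\end{proof}

\appendix

\section{Proof of Lemma \ref{lemtori}}\label{app}

The extreme values of $s$ are attained only on the walls and on $\Gamma$. The flow of $Z=\nabla s/|\nabla s|^2$ carries the level sets of $s$ to one another and identifies $\Omega\setminus\Gamma$ with the product of a wall and an interval. So each $\Sigma_t$ is a torus, and $\theta^1,\theta^2$ restrict to a basis of its first de Rham cohomology group.

Since $\omega$ is tangent to $\Sigma_t$, the form $\rmd\alpha=\iota_\omega\rmd V$ restricts to zero there. Thus $\alpha$ is closed on $\Sigma_t$, which gives \eqref{clebsch}. The coefficients $c_i(t)$ are determined by the integrals of $\alpha$ over two loops carried by the flow of $Z$, so they are smooth.

The flow of $u$ preserves volume and $s$. It therefore preserves the measure $\rmd A/|\nabla s|$ on $\Sigma_t$, and
\begin{equation}\label{cobound}
\av{\rmd\chi(u)}_t=0\quad\text{for every function $\chi$ on }\Sigma_t .
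\end{equation}
Evaluating \eqref{clebsch} on $u$ and averaging gives \eqref{energy}. In the channel, the choice $\chi=z$ shows that $\av u_t$ is horizontal, so it equals $\nu(t)$.

Let $\gamma_t\subset\Sigma_t$ be any loop carried by the flow of $Z$. The integrals of the closed forms $\theta^i$ over $\gamma_t$ do not depend on $t$. Differentiating $\oint_{\gamma_t}\alpha=\sum_ic_i(t)\oint_{\gamma_t}\theta^i$, we get
\[
\oint_{\gamma_t}\iota_Z\rmd\alpha=\sum_ic_i'(t)\oint_{\gamma_t}\theta^i .
\]
As this holds for all loops, there is a function $\chi_t$ such that
\begin{equation}\label{clebsch2}
\iota_Z\rmd\alpha=c_1'(t)\theta^1+c_2'(t)\theta^2+\rmd\chi_t\quad\text{on }\Sigma_t .
\end{equation}

We have $(u\cdot\omega)\,\rmd V=\alpha\wedge\rmd\alpha$, and the restriction of $\iota_Z(\alpha\wedge\rmd\alpha)$ to $\Sigma_t$ is $-\alpha\wedge\iota_Z\rmd\alpha$. By \eqref{clebsch}, \eqref{clebsch2} and Stokes' theorem,
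\[
\int_{\Sigma_t}u\cdot\omega\,\frac{\rmd A}{|\nabla s|}=-(c\wedge c')\int_{\Sigma_t}\theta^1\wedge\theta^2 ,
\]
and the last integral is not zero. This proves the assertion about the helicity.

Finally, let $u$ solve \eqref{euler}. Then $\nabla H=u\times\omega$ is normal to the tori, so $H$ is a function of $s$. By \eqref{cartan}, $H'(t)=\rmd H(Z)=(\iota_Z\rmd\alpha)(u)$ on $\Sigma_t$. Inserting \eqref{clebsch2} and averaging with the help of \eqref{cobound} gives \eqref{balance}. \qed

\end{document}
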